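\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\def\ep{\varepsilon}
\def\R{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The critical Lotka-Volterra competition-diffusion system:\\
a short proof of the propagation phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\vspace{10pt}

\begin{abstract}
We revisit the two-species competition-diffusion system in the {\it critical
case}, where the kinetics has a segment of equilibria. Alfaro and Xiao showed
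that, for compactly supported data, the faster species eliminates the slower
one and approaches the minimal Fisher-KPP wave, with a logarithmic delay. We
give a short proof, which uses only the maximum principle and Bramson's theorem
for the scalar equation. The main point is that $\max(u,1-v)$ can be compared
with any common super-solution of two heat equations. The same idea rules out
all traveling waves in a few lines, and we also recover the {\it bump
phenomenon}. In addition, the shift of each front is shown to converge, and the
exact order of the bump is determined.\\

\noindent\underline{Key Words:} competition-diffusion system, critical
competition, maximum principle, logarithmic delay, bump phenomenon.\\

\noindent\underline{AMS Subject Classifications:} 35K57, 35C07, 35B40.
\end{abstract}

\section{Introduction}\label{s:intro}

This paper is concerned with the system
\begin{equation}\label{system}
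\left\{
\begin{aligned}
&u_t=u_{xx}+u(1-u-v), & t>0,\ x\in\R,\\
&v_t=dv_{xx}+rv(1-u-v), & t>0,\ x\in\R,
\end{aligned}
\right.
\end{equation}
where $d>0$ and $r>0$. Every point of the line $u+v=1$ is an equilibrium, so
that the reaction alone does not select a winner. Our aim is to show, by
elementary means, how diffusion does.

\medskip

When $u\equiv0$, we are left with the equation of Fisher \cite{Fisher} and of
Kolmogorov, Petrovsky and Piskunov \cite{KPP},
\begin{equation}\label{kpp}
\varphi_t=d\varphi_{xx}+r\varphi(1-\varphi).
\end{equation}
Its localized solutions spread at the speed $2\sqrt{dr}$ of the slowest
traveling wave \cite{AW}. Bramson \cite{Bramson} proved convergence to this wave
in a frame which lags by a multiple of $\ln t$; see \cite{HNRR,NRR} for PDE
approaches.

In the general Lotka-Volterra model, the reaction terms read $u(1-u-av)$ and
$rv(1-v-bu)$. We refer to \cite{TF} for {\it weak competition} ($a,b<1$), to
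\cite{KanOn,PWZ} for {\it strong competition} ($a,b>1$), and to \cite{GL} for
{\it strong-weak competition} ($a<1<b$). In each of these regimes the kinetics
has a linearly stable equilibrium, which is no longer so when $a=b=1$.

This {\it critical competition} case was analyzed by Alfaro and Xiao \cite{AX}.
They excluded ultimately monotone traveling waves, proved that the faster
species takes over with a KPP profile, and discovered that the slower one
leaves a slowly decaying bump. Their proof of propagation has three parts. The
region between the two speeds is controlled through the spreading theorem of
\cite{GL} for an auxiliary strong-weak system, refined by Green function
estimates. The inner region is controlled by a super-solution made of two KPP
waves and a solution of a heat equation. Last, the arguments of \cite{HNRR,PWZ}
are run again for a perturbation of \eqref{kpp}.

More recently, Shu and Xiao \cite{SX} developed an entropy method. It removes
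the monotonicity assumption on the waves, and gives the selection of the
fastest species together with a lower bound on the bump. There, extinction
follows from an entropy identity on expanding intervals, bounds on derivatives
at their ends, Gagliardo-Nirenberg and Nash inequalities, and parabolic
smoothing. That method applies to any number of species, which ours does not.

\medskip

Here we start from the following observation:
\begin{equation}\label{idea}
u\ge 1-v\ \Longrightarrow\ u_t\le u_{xx},
\qquad\qquad
1-v\ge u\ \Longrightarrow\ (1-v)_t\le d(1-v)_{xx}.
\end{equation}
Thus the reaction never pushes $\max(u,1-v)$ upward, and an explicit Gaussian
barrier forces this quantity to decay inside a cone $|x|\le ct$. The data on the
sides of the cone come from a linear inequality for $1/v-1$. Outside the cone,
$v$ is trapped between a solution $\varphi$ of \eqref{kpp} and $(1-\ep)\varphi$,
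so that Bramson's theorem applies as it stands. No auxiliary system, auxiliary
wave, integral estimate or compactness argument is needed, and the cases $d\le1$
and $d\ge1$ are treated together.

\section{Main results}\label{s:results}

We begin with traveling waves.

\begin{definition}[Traveling wave]\label{def:tw}
Let $\alpha,\beta\in[0,1]$. An $(\alpha,\beta)$-traveling wave consists of a
speed $c\in\R$ and nonnegative functions $U,V\in C^2(\R)$ such that
\begin{equation}\label{tw}
U''+cU'+U(1-U-V)=0,\qquad dV''+cV'+rV(1-U-V)=0,
\end{equation}
$(U,V)(-\infty)=(\alpha,1-\alpha)$ and $(U,V)(+\infty)=(\beta,1-\beta)$.
\end{definition}

\begin{theorem}[Non-existence of traveling waves]\label{th:tw}
The profiles of an $(\alpha,\beta)$-traveling wave are constant. In particular,
no such wave exists if $\alpha\ne\beta$.
\end{theorem}

This is due to \cite{AX} for ultimately monotone waves, and to \cite{SX} in
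general. A new proof is given in Section \ref{s:tw}.

\medskip

We turn to the Cauchy problem. From now on, $(u,v)$ denotes the solution of
\eqref{system} whose initial datum satisfies
\begin{equation}\label{data}
u_0,v_0\in C_c(\R),\qquad 0\le u_0,v_0\le1,\qquad u_0\not\equiv0,\quad v_0\not\equiv0 .
\end{equation}
Set $c_u:=2$ and $c_v:=2\sqrt{dr}$. We fix a profile $V_{KPP}$, strictly
decreasing from $1$ to $0$, of the wave of \eqref{kpp} with speed $c_v$. We
write $U_{KPP}$ for such a profile when $d=r=1$. The main theorem is the
following.

\begin{theorem}[Propagation phenomenon]\label{th:prop}
Assume \eqref{data} and $dr\neq1$. There are constants $x_*,\eta_*\in\R$ for
which the following holds.
\begin{itemize}
\item[$(i)$] If $dr>1$, then
$$
\lim_{t\to\infty}\left(\sup_{x\in\R}\left|v(t,x)-V_{KPP}\Big(|x-x_*|-c_vt+\frac{3d}{c_v}\ln t+\eta_*\Big)\right|+\sup_{x\in\R}u(t,x)\right)=0.
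$$
\item[$(ii)$] If $dr<1$, then
$$
\lim_{t\to\infty}\left(\sup_{x\in\R}\left|u(t,x)-U_{KPP}\Big(|x-x_*|-c_ut+\frac{3}{c_u}\ln t+\eta_*\Big)\right|+\sup_{x\in\R}v(t,x)\right)=0.
$$
\end{itemize}
\end{theorem}

The proof occupies Section \ref{s:cauchy}.

\begin{remark}\label{rem:center}
In \cite[Theorem 2.6]{AX}, the shift is a bounded function $\eta_*(t)$ rather
than a constant, and there is no $x_*$. That formula has to be read on each
half-line separately, with one shift for each, which is how it is proved there.
Theorem \ref{th:prop} contains this statement, with the constant shifts
$\eta_*\mp x_*$.

A common shift is not possible in general. Indeed, evaluating at the two fronts
shows that a common shift $\eta_*(t)$ must tend to both $\eta_*-x_*$ and
$\eta_*+x_*$. So it exists if and only if $x_*=0$. This is the case for even
data, but translating the datum translates $x_*$.
\end{remark}

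The last result describes the center of the invaded region. Let
$$
d_*:=\min(1,d),\qquad d^*:=\max(1,d),\qquad
k^*:=\frac{d_*}{2d^*}=\min\Big(\frac1{2d},\frac d2\Big).
$$

\begin{theorem}[Bump phenomenon]\label{th:bump}
Assume \eqref{data} and $dr\ne1$. Let $\ep>0$ be small enough and
$0<\theta<\frac12$. There are $C_2>C_1>0$ and $T>0$ such that the following
holds for $t\ge T$ and $|x|\le\ep t$.
\begin{itemize}
\item[$(i)$] If $dr>1$, then
\begin{align*}
C_1t^{-\frac12}e^{-\frac{x^2}{4t}}&\le u(t,x)\le C_2t^{-k^*}e^{-\frac{x^2}{4d^*t}},\\
\max\Big(C_1t^{-\frac12}e^{-\frac{x^2}{4t}}-t^{-(1+\theta)},0\Big)&\le 1-v(t,x)\le C_2t^{-k^*}e^{-\frac{x^2}{4d^*t}}.
\end{align*}
\item[$(ii)$] If $dr<1$, the same is true with $u$ and $v$ exchanged, and with
$e^{-\frac{x^2}{4dt}}$ instead of $e^{-\frac{x^2}{4t}}$ in the two lower bounds.
\end{itemize}
\end{theorem}

This is \cite[Theorem 2.7]{AX}, except that the lower bounds in $(ii)$ are
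printed there with $e^{-x^2/(4t)}$. Our version implies the printed one when
$d\ge1$, and the printed one fails when $d<1$, see Remark \ref{rem:gauss}.
Theorem \ref{th:bump} is proved in Section \ref{s:bump}. As a complement, we show
there that the lower bound on the slower species is of the exact order, a fact
which is not among the main results of \cite{AX,SX}.

\section{Non-existence of traveling waves}\label{s:tw}

This section illustrates \eqref{idea} in its simplest form. It is not used later.

\begin{proof}[Proof of Theorem \ref{th:tw}]
Changing $\xi$ into $-\xi$ if necessary, we assume $c\ge0$. We claim that the
bounded function $M:=\max(U,1-V)$ is nondecreasing.

Fix $\xi_1\in\R$ and $\ep>0$. For $\xi\le\xi_1$, let
$\psi(\xi):=\ep\ln(1+\xi_1-\xi)$, so that $\psi'<0$ and $\psi''<0$. Since
$\psi(-\infty)=+\infty$, the function $M-\psi$ attains its maximum over
$(-\infty,\xi_1]$ at some $\xi_0$. Suppose that $\xi_0<\xi_1$. If
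$M(\xi_0)=U(\xi_0)$, then $U-\psi$ is also maximal at $\xi_0$, and at this point
$$
0\le U(U+V-1)=U''+cU'\le\psi''+c\psi'<0 .
$$
Otherwise $1-V-\psi$ is maximal at $\xi_0$, and at this point
$$
0\le rV(1-U-V)=d(1-V)''+c(1-V)'\le d\psi''+c\psi'<0 .
$$
Both are absurd. Hence $M\le M(\xi_1)+\psi$ on $(-\infty,\xi_1]$, and the claim
follows as $\ep\to0$.

Therefore $\max(U,1-V)\le\beta$. Exchanging the roles of the two equations, we
get $\max(V,1-U)\le1-\beta$. Thus $(U,V)\equiv(\beta,1-\beta)$.
\end{proof}

\section{The Cauchy problem}\label{s:cauchy}

In this section we prove Theorem \ref{th:prop}. The letter $C$ stands for
positive constants which do not depend on $(t,x)$.

\subsection{Preliminaries}\label{ss:prelim}

In the variables $t'=rt$ and $x'=\sqrt{r/d}\,x$, the pair $(v,u)$ solves
\eqref{system} with parameters $(1/d,1/r)$. This change preserves $k^*$, and
$$
\frac{x'^2}{4t'}=\frac{x^2}{4dt},\qquad
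\frac{x'^2}{4\max(1,1/d)\,t'}=\frac{x^2}{4d^*t}.
$$
So, in Theorems \ref{th:prop} and \ref{th:bump}, statement $(ii)$ follows from
statement $(i)$ (used with a slightly larger $\theta$). {\it We therefore assume
$dr>1$, that is $c_v>2$.}

By the maximum principle, $0<u,v\le1$ for $t>0$. Since $u_t\le u_{xx}+u$ and
$v_t\le dv_{xx}+rv$, comparison with exponentials gives
\begin{equation}\label{linear}
u(t,x)\le C_0e^{2t-|x|},\qquad
v(t,x)\le C_be^{(db^2+r)t-b|x|}\quad\text{for every } b>0 .
\end{equation}

Next we recall the comparison principle for \eqref{system}. Let $\Omega$ be
either $(T,\infty)\times\R$ or a cone $\{t>T,\ |x|<ct\}$, with $T>0$. For
functions $\tilde u,\tilde v$ which are smooth and bounded on $\overline\Omega$,
we put
$$
\tilde w:=1-\tilde u-\tilde v,\qquad
N_1:=\tilde u_t-\tilde u_{xx}-\tilde u\tilde w,\qquad
N_2:=\tilde v_t-d\tilde v_{xx}-r\tilde v\tilde w .
$$

\begin{lemma}[Comparison principle]\label{lem:cp}
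Assume that $N_1\ge0\ge N_2$ in $\Omega$. If $u\le\tilde u$ and $v\ge\tilde v$ on
$\partial\Omega$, then these inequalities hold in $\Omega$. The same is true when
all the inequalities are reversed.
\end{lemma}

\begin{proof}
The differences $P:=u-\tilde u$ and $Q:=\tilde v-v$ satisfy
$$
P_t-P_{xx}=(\tilde w-u)P+uQ-N_1,\qquad
Q_t-dQ_{xx}=r(\tilde w-v)Q+rvP+N_2 .
$$
This linear system has bounded coefficients, and it is cooperative because
$u,v\ge0$. The maximum principle applies, see \cite[Chapter 3]{PW}. No sign
condition on $\tilde u,\tilde v$ is needed.
\end{proof}

For $(\tilde u,\tilde v)=(z,1-z)$ we have $\tilde w=0$, $N_1=z_t-z_{xx}$ and
$N_2=-(z_t-dz_{xx})$. This gives the form of \eqref{idea} that we shall use.

\begin{lemma}[Scalar barriers]\label{lem:key}
Let $z$ be smooth and bounded on $\overline\Omega$, with $z_t\ge z_{xx}$ and
$z_t\ge dz_{xx}$. If $\max(u,1-v)\le z$ on $\partial\Omega$, then
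$\max(u,1-v)\le z$ in $\Omega$.
\end{lemma}

The only deep result we quote concerns the scalar equation \eqref{kpp}. Let
$$
m(t):=c_vt-\frac{3d}{c_v}\ln t .
$$

\begin{theorem}[Bramson \cite{Bramson}; see also {\cite[Section 3.1]{ABK}}]\label{th:bramson}
Let $\varphi$ solve \eqref{kpp} for $t>T$. Assume that $0\le\varphi(T,\cdot)\le1$,
that $\varphi(T,\cdot)=1$ near $-\infty$, and that $\varphi(T,x)=O(e^{-bx})$ as
$x\to+\infty$ for some $b>\sqrt{r/d}$. Then there is $\eta\in\R$ such that
$$
\lim_{t\to\infty}\,\sup_{x\in\R}\big|\varphi(t,x)-V_{KPP}(x-m(t)+\eta)\big|=0 .
$$
\end{theorem}

The usual statement has $T=0$. This makes no difference, since $m(t)-m(t-T)$
converges.

\subsection{Estimates along two rays}

The next estimate has counterparts in \cite[Appendix]{AX} and
\cite[Section 3.2]{SX}. We obtain it from the classical sub-solution of
\cite{AW} and from the substitution which linearizes the logistic equation.

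\begin{lemma}\label{lem:rays}
Let $2<c<c_v$. There are $K,\mu>0$ such that, for all $t\ge1$,
$$
\sup_{|x|\ge ct}u(t,x)\le Ke^{-\mu t}\qquad\text{and}\qquad 1-v(t,\pm ct)\le Ke^{-\mu t}.
$$
\end{lemma}

\begin{proof}
The bound on $u$ follows from \eqref{linear} whenever $\mu\le c-2$. For $v$, by
reflection, it is enough to consider the ray $x=ct$.

\smallskip
\noindent{\it Step 1: $\inf_{t\ge1}v(t,ct)>0$ for every $c\in(2,c_v)$.}
Choose $\delta,\omega>0$ such that $c^2+4d^2\omega^2=4dr(1-2\delta)$. Then
$\Phi(\xi):=e^{-c\xi/(2d)}\cos(\omega\xi)$ solves
$d\Phi''+c\Phi'+r(1-2\delta)\Phi=0$. By \eqref{linear}, for $T$ large we have
$u\le\delta$ in the strip $\{t\ge T,\ |x-ct|\le\frac\pi{2\omega}\}$. Let
$\underline v:=\kappa\Phi(x-ct)$, with $\kappa>0$ so small that
$\underline v\le\delta$ in the strip and $\underline v\le v$ on its base. Then
$\underline v$ vanishes on the sides of the strip, and inside
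$$
\underline v_t-d\underline v_{xx}=r(1-2\delta)\underline v\le r\underline v(1-u-\underline v).
$$
Hence $\underline v\le v$, and $v(t,ct)\ge\kappa$ for $t\ge T$.

\smallskip
\noindent{\it Step 2: exponential convergence.}
Choose $h>0$ with $2<c-h<c+h<c_v$. The function $Y:=1/v-1\ge0$ satisfies
$$
Y_t-dY_{xx}=-r(1-u)Y+ru-2d\,\frac{v_x^2}{v^3}.
$$
By \eqref{linear}, for $T$ large we have $u\le\frac12$ in the sector
$\Sigma:=\{t>T,\ |x-ct|<ht\}$, and
$$
Y_t-dY_{xx}+\frac r2Y\le rC_0e^{-(c-h-2)t}\quad\text{in }\Sigma .
$$
By Step 1 with the speeds $c\pm h$, the function $Y$ is bounded on
$\partial\Sigma$. Now let
$$
\overline Y:=Ke^{-\lambda ht}\cosh\big(\lambda(x-ct)\big),
$$
with $\lambda>0$ so small that $\lambda(c+h)+d\lambda^2\le\frac r4$ and
$\lambda h\le c-h-2$. Then
$$
\overline Y_t-d\overline Y_{xx}+\frac r2\overline Y\ge\frac r4\overline Y\ge\frac r4Ke^{-(c-h-2)t}.
$$
Moreover $\overline Y\ge K/2$ on the sides of $\Sigma$, and
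$\overline Y\ge Ke^{-\lambda hT}$ on its base. For $K$ large, the maximum
principle yields $Y\le\overline Y$ in $\Sigma$. On the ray $x=ct$ this gives
$1-v\le Y\le Ke^{-\lambda ht}$. We take $\mu:=\lambda h$, and enlarge $K$ to
cover $1\le t\le T$.
\end{proof}

For the rest of the paper we fix $c\in(2,c_v)$ and the corresponding $K$ and $\mu$.

\subsection{Construction of the super-solution}

Let $\Gamma(t,x):=t^{-k^*}e^{-\frac{x^2}{4d^*t}}$. For $a\in\{1,d\}$ we have
$$
\Gamma_t-a\Gamma_{xx}=\left(\frac{a-d_*}{2d^*t}+\frac{(d^*-a)\,x^2}{(2d^*t)^2}\right)\Gamma\ge0 .
$$
The same inequalities hold for the superposition of translates
$$
Z(t,x):=\int_\R\Gamma(t,x-y)\,e^{-q|y|}\,dy,\qquad q:=\frac\mu{2c}.
$$
Up to a constant and a factor $1-e^{-\tau t}$, this is the first component of
the super-solution of \cite[Section 4.2]{AX}; Lemma \ref{lem:key} makes the rest
of that construction unnecessary. Self-similar barriers of this kind are also
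familiar for Barenblatt's equation $z_t=\max(z_{xx},dz_{xx})$, see \cite{KPV}.

For $t\ge1$ we have
\begin{equation}\label{Z}
C^{-1}t^{-k^*}e^{-q|x|}\le Z(t,x)\le\frac2q\,t^{-k^*},
\qquad\text{and}\qquad
Z(t,x)\le\frac4q\,\Gamma(t,x)\ \text{ if }|x|\le qd^*t .
\end{equation}
The lower bound comes from integrating over $|y-x|\le1$ only, and the first upper
bound from $\Gamma\le t^{-k^*}$. The last one follows from
$\Gamma(t,x-y)\le\Gamma(t,x)e^{\frac{xy}{2d^*t}}\le\Gamma(t,x)e^{\frac{q|y|}2}$.

\begin{proposition}[Estimate inside the cone]\label{prop:cone}
There is $A>0$ such that
$$
\max(u,1-v)\le AZ\quad\text{for all } t\ge1,\ |x|\le ct .
$$
\end{proposition}

\begin{proof}
By \eqref{Z}, $Z(t,\pm ct)\ge C^{-1}t^{-k^*}e^{-\mu t/2}$, and $Z(1,\cdot)$ has a
positive minimum on $[-c,c]$. In view of Lemma \ref{lem:rays}, the inequality
holds on the boundary of the cone if $A$ is large. We conclude by
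Lemma \ref{lem:key}.
\end{proof}

\subsection{Proof of Theorem \ref{th:prop}}

Proposition \ref{prop:cone}, \eqref{Z} and Lemma \ref{lem:rays} already give
\begin{equation}\label{inside}
\sup_{x\in\R}u(t,x)+\sup_{|x|\le ct}\big(1-v(t,x)\big)\le Ct^{-k^*}\quad\text{for } t\ge1 .
\end{equation}
It remains to describe $v$ for $|x|\ge ct$. We restart \eqref{kpp} from $v$ at a
late time $T$, and then let $T\to\infty$. A similar passage to the limit is used
to identify the shift in \cite{Bramson,NRR}.

Put $\rho(t):=Ke^{-\mu t}$, and let $T\ge1$ satisfy $\rho(T)<1$. Let $\varphi$
solve \eqref{kpp} for $t>T$, starting from a continuous function such that
$$
v(T,\cdot)\le\varphi(T,\cdot)\le1,\qquad
\varphi(T,x)=1\ \text{ for }x\le-1,\qquad
\varphi(T,x)=v(T,x)\ \text{ for }x\ge0 .
$$
Since $v$ is a sub-solution of \eqref{kpp}, we have $v\le\varphi$. For a bound in
the other direction, set
$$
\underline v(t,x):=\big(1-\rho(T)\big)\exp\Big(-r\int_T^t\rho(s)\,ds\Big)\,\varphi(t,x).
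$$
In the region $\{t>T,\ x>ct\}$ we have $u\le\rho$ and $\underline v\le\varphi$, so that
$$
\underline v_t-d\underline v_{xx}=r\underline v(1-\rho-\varphi)\le r\underline v(1-u-\underline v).
$$
On the boundary of this region, $\underline v\le\varphi=v$ when $t=T$, and
$\underline v\le1-\rho(T)\le v$ when $x=ct$, by Lemma \ref{lem:rays}. Hence
$\underline v\le v$ in the region, and therefore
$$
0\le\varphi-v\le\ep_T:=\Big(1+\frac r\mu\Big)\rho(T)\quad\text{for all } t\ge T,\ x\ge ct .
$$
Thanks to \eqref{linear}, Theorem \ref{th:bramson} applies to $\varphi$. It
provides $\eta_T\in\R$ such that
\begin{equation}\label{almost}
\limsup_{t\to\infty}\,\sup_{x\ge ct}\big|v(t,x)-V_{KPP}(x-m(t)+\eta_T)\big|\le\ep_T .
\end{equation}

We write \eqref{almost} for two times $T$ and $T'$, at the point
$x=m(t)-\eta_{T'}$, which exceeds $ct$ for large $t$. This gives
$$
|V_{KPP}(\eta_T-\eta_{T'})-V_{KPP}(0)|\le\ep_T+\ep_{T'} .
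$$
Since $V_{KPP}$ is strictly decreasing and $\ep_T\to0$, the family $(\eta_T)$ is
Cauchy as $T\to\infty$. Call $\eta_+$ its limit. As $V_{KPP}$ is uniformly
continuous, \eqref{almost} yields the ``$+$'' case of
$$
\lim_{t\to\infty}\,\sup_{\pm x\ge ct}\big|v(t,x)-V_{KPP}(\pm x-m(t)+\eta_\pm)\big|=0 .
$$
The ``$-$'' case, with some $\eta_-\in\R$, follows by reflection.

Finally, let $x_*:=\frac12(\eta_--\eta_+)$ and $\eta_*:=\frac12(\eta_-+\eta_+)$.
For $t$ large and $\pm x\ge ct$, we have $|x-x_*|+\eta_*=\pm x+\eta_\pm$. For
$|x|\le ct$, both $v$ and $V_{KPP}(|x-x_*|-m(t)+\eta_*)$ tend uniformly to $1$, by
\eqref{inside} and because $c<c_v$. Together with the bound on $u$ in
\eqref{inside}, this proves Theorem \ref{th:prop}. \qed

\section{The bump phenomenon}\label{s:bump}

We now use barriers which lie slightly off the line $u+v=1$. Let $F$ solve
$F_t=F_{xx}$, and let $\sigma(t)$ and $g(t)$ satisfy $g'=\sigma g$. For the pair
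\begin{equation}\label{ansatz}
\tilde u:=gF,\qquad\tilde v:=1-gF-\sigma,
\end{equation}
we have $\tilde w=\sigma$, and thus
\begin{equation}\label{N}
N_1=0,\qquad N_2=(d-1)\tilde u_{xx}-\sigma'-\sigma(\tilde u+r\tilde v).
\end{equation}
This is the ansatz of \cite[Section 5.1]{AX}, without its two traveling waves
and its cut-off term.

\subsection{Construction of the sub-solution}

Let $f$ solve $f_t=f_{xx}$ with $f(0,\cdot)=u_0$. Then $0<f\le1$ and
$|f_{xx}|\le Ct^{-3/2}$ for $t>0$. Also $u\ge e^{-t}f$, because $u_t\ge u_{xx}-u$.

\begin{proposition}[Lower estimate]\label{prop:lower}
There are $\kappa,T>0$ such that
$$
u\ge\kappa f\quad\text{and}\quad 1-v\ge\kappa f-t^{-3/2}\qquad\text{for all } t\ge T,\ x\in\R .
$$
\end{proposition}

\begin{proof}
Let $T:=\max(1,6/r)$ and $0<\kappa\le e^{-T-2}$. In \eqref{ansatz}, take
$F=\kappa f$, $\sigma=-t^{-3/2}$ and $g=e^{2/\sqrt t}$. For $t\ge T$ we have
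$0\le\tilde u\le e^{-T}f\le\frac12$, hence $\tilde v\ge\frac12$. By \eqref{N},
$$
N_2\ge t^{-3/2}\Big(\frac r2-\frac3{2t}-C\kappa\Big)\ge t^{-3/2}\Big(\frac r4-C\kappa\Big),
$$
which is nonnegative if $\kappa$ is small. At time $T$, we have
$\tilde u\le e^{-T}f\le u$ and $\tilde v\ge1-e^{-T}+T^{-3/2}\ge1\ge v$.
Lemma \ref{lem:cp} on $(T,\infty)\times\R$ gives $u\ge\tilde u$ and
$v\le\tilde v$. Since $g\ge1$, the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:bump}}

Let $0<\ep\le\min(c,q)$. The two upper bounds follow from
Proposition \ref{prop:cone} and the last inequality in \eqref{Z}. Next, if $u_0$
is supported in $[-R,R]$, then for $t\ge1$ and $|x|\le\ep t$,
$$
f(t,x)\ge\frac{\|u_0\|_{L^1}}{\sqrt{4\pi t}}\,e^{-\frac{(|x|+R)^2}{4t}}\ge C^{-1}t^{-\frac12}e^{-\frac{x^2}{4t}} .
$$
The two lower bounds thus follow from Proposition \ref{prop:lower}, since $v\le1$
and $t^{-3/2}\le t^{-(1+\theta)}$. \qed

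\subsection{An optimal upper estimate}

The three theorems are now proved. We conclude by observing that \eqref{ansatz},
with $\sigma>0$, closes the gap between the two bounds on $u$.

\begin{proposition}[Exact order of the bump]\label{prop:sharp}
Assume $dr>1$, and let $0<\ep\le\min(c,q)$. For $t$ large and $|x|\le\ep t$,
$$
u(t,x)\le Ct^{-\frac12}e^{-\frac{x^2}{4t}},\qquad
1-v(t,x)\le Ct^{-\frac12}e^{-\frac{x^2}{4t}}+t^{-1-\frac{k^*}2}.
$$
\end{proposition}

\begin{proof}
Write $k=k^*\le\frac12$. Given $T\ge1$, define for $t\ge T$
$$
\tau:=T+\frac{t-T}{d^*}\in\Big[\frac t{d^*},t\Big],\qquad
F(t,x):=A\Big(\frac T\tau\Big)^{\frac12-k}Z(\tau,x).
$$
The function $\tau^{k-\frac12}Z(\tau,x)$ solves the heat equation with
diffusivity $d^*$ in the variables $(\tau,x)$, so that $F_t=F_{xx}$. From
\eqref{Z} and $|\Gamma_{xx}(\tau,\cdot)|\le C\tau^{-1-k}$, we get
$$
0<F\le Ct^{-k},\qquad|F_{xx}|\le Ct^{-1-k},\qquad
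F(t,\pm ct)\ge C^{-1}t^{-\frac12}e^{-\frac{\mu t}2},
$$
with $C$ independent of $T$. In \eqref{ansatz}, take $\sigma=t^{-1-k/2}$ and
$g=\exp\int_T^t\sigma$, so that $1\le g\le e^{2/k}$. Then
$\tilde v\ge1-Ct^{-k}$, and \eqref{N} gives
$$
N_2\le\sigma\big(Ct^{-k/2}+2t^{-1}-r\tilde v\big)\le0\quad\text{for } t\ge T,
$$
provided $T$ is large. For such $T$, we also have $\max(u,1-v)\le F\le\tilde u$
on the boundary of the cone $\{t>T,\ |x|<ct\}$: use Proposition \ref{prop:cone}
on its base, where $F=AZ$, and Lemma \ref{lem:rays} on its sides. By
Lemma \ref{lem:cp}, $u\le gF$ and $1-v\le gF+\sigma$ in the cone.

Now $T$ is fixed. For $|x|\le\ep t\le qd^*\tau$, \eqref{Z} yields
$F\le Ct^{-1/2}e^{-x^2/(4d^*\tau)}$. Since $d^*\tau=t+(d^*-1)T$, the difference
$\frac{x^2}{4t}-\frac{x^2}{4d^*\tau}$ is at most $\frac14\ep^2(d^*-1)T$, and the
proof is complete.
\end{proof}

\begin{remark}\label{rem:gauss}
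Assume $dr<1$. After the change of variables of subsection \ref{ss:prelim},
Proposition \ref{prop:sharp} bounds both $v$ and $1-u$ by
$Ct^{-1/2}e^{-x^2/(4dt)}+Ct^{-1}$ for $|x|\le\ep t$, with $\ep$ small. If $d<1$,
this is $o(t^{-3/4})$ at $x=\sqrt{t\ln t}$, where $t^{-1/2}e^{-x^2/(4t)}=t^{-3/4}$.
Hence the factor $d$ cannot be removed from the lower bounds of
Theorem \ref{th:bump} $(ii)$.
\end{remark}

\end{document}
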